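\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\otb}{\bar{\otimes}}
\newcommand{\lead}{\operatorname{top}}

\begin{document}

\title[Central sequences avoiding amenable subalgebras]{II$_1$ factors whose central sequences avoid all amenable subalgebras}
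\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct separable II$_1$ factors $M$, including a group factor, such that $M'\cap M^\omega$ is abelian but is not contained in $A^\omega$ for any amenable von Neumann subalgebra $A\subset M$. This answers a question of Marrakchi and strengthens the theorem of Ioana and Spaas on factors without residual sequences.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $M$ be a separable II$_1$ factor. Its \emph{central sequences} are the bounded sequences which asymptotically commute, in $\|\cdot\|_2$, with each element of $M$. They are encoded by the algebra $M'\cap M^\omega$, where $\omega$ is a free ultrafilter on $\mathbb N$. This algebra divides II$_1$ factors into three classes. It is trivial when $M$ lacks property Gamma of Murray and von Neumann \cite{MvN43}. It is non-abelian exactly when $M$ is \emph{McDuff}, that is, absorbs the hyperfinite II$_1$ factor $R$ tensorially \cite{Mc70}. This paper concerns the remaining class, where $M'\cap M^\omega$ is abelian and non-trivial, and the problem of locating central sequences inside $M$. The following terminology is McDuff's.

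\begin{definition}[\cite{Mc71}]\label{def:res}
A von Neumann subalgebra $A\subset M$ is \emph{residual} if all central sequences $(x_k)$ satisfy $\|x_k-E_A(x_k)\|_2\to0$. Equivalently, $M'\cap M^\omega\subset A^\omega$. A \emph{residual sequence} is a decreasing sequence $(A_n)$ of residual subalgebras such that every bounded sequence $(x_n)$ with $x_n\in A_n$ is central.
\end{definition}

McDuff asked whether residual sequences always exist. Ioana and Spaas showed that they do not, using crossed products by infinite tensor products of Gaussian or free Bogoljubov actions \cite[Theorems A and B]{IS19}. Their free Bogoljubov examples are McDuff. Their Gaussian examples, for groups that are not inner amenable, have an abelian residual subalgebra by \cite{Ch82}. More recently, Ma \cite{Ma26} found a non-hyperfinite factor $M=R\rtimes\mathbb F_2$ whose central sequences are so abundant that $(M'\cap M^\omega)'\cap M^\omega=M$. That factor is again McDuff, and its amenable subalgebra $R$ is residual.

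None of these examples addresses the following question of Marrakchi \cite[after Theorem E]{Mar17}, which is also recorded as open in \cite{IS19}:
\begin{quote}
\emph{If $M'\cap M^\omega$ is abelian, must $M$ have an abelian residual subalgebra?}
\end{quote}
As Marrakchi pointed out, exhibiting such a subalgebra is how the known examples were proved to be non-McDuff.

We show that the answer is negative, even with ``amenable'' in place of ``abelian'' for the subalgebra. Our first result applies to the same groups and representations as \cite[Theorem A]{IS19}.

\begin{main}\label{A}
Let $\Gamma$ be a countable non-amenable group, and let $\pi_k$, $k\geq1$, be orthogonal representations of $\Gamma$ on separable real Hilbert spaces $H_k$. Assume that
\begin{enumerate}
\item some tensor power $\pi_k^{\otimes l(k)}$, $l(k)\geq 1$, is weakly contained in the regular representation;
\item there are orthonormal sequences $(\xi_k^m)_{m\geq1}$ in $H_k$ with $\lim_k\sup_m\|\pi_k(g)\xi_k^m-\xi_k^m\|=0$ for all $g\in\Gamma$.
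\end{enumerate}
Let $\pi_0$ be the regular representation on $\ell^2_\R(\Gamma)$, and let $\Gamma\curvearrowright D_k$ be the free Bogoljubov action of $\pi_k$. Given integers $N_0=1$ and $N_k\geq1$, let $B_k\subset D_k^{\otb N_k}$ be the algebra of symmetric tensors. Using the diagonal action, put
\[
M=\Big(\overline{\bigotimes}_{k\geq0}B_k\Big)\rtimes\Gamma .
\]
There are integers $\bar N_k$, depending only on $l(1),\dots,l(k)$, such that if $N_k\geq\bar N_k$ for all $k\geq1$, then $M$ is a separable II$_1$ factor with the following properties.
\begin{enumerate}
\item[(a)] $M'\cap M^\omega$ is abelian.
\item[(b)] For every separable tracial von Neumann algebra $P\supset M$ and every sequence of amenable von Neumann subalgebras $A_k\subset P$, there is a central sequence of unitaries $(v_k)$ in $M$ such that
\[
\lim_{k\to\infty}\|E_{A_k}(v_k^p)\|_2=0\quad\text{for all }p\in\Z\setminus\{0\}.
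\]
\end{enumerate}
\end{main}

Property (b) says that $M'\cap M^\omega$ contains a diffuse subalgebra orthogonal to $\prod_\omega A_k$. In particular, $M$ has property Gamma.

\begin{example}
Let $\Gamma$ be a finitely generated non-abelian free group. One can take for $\pi_k$ an infinite multiple of the GNS representation of Haagerup's function $g\mapsto e^{-|g|/k}$. Conditions (1) and (2) are checked in \cite[Example 1.5]{IS19}.
\end{example}

The same phenomenon occurs for group factors. We know of no earlier example of a group factor without a residual sequence.

\begin{main}\label{B}
There is a countable icc group $G$ such that $M=L(G)$ has properties {\rm(a)} and {\rm(b)}.
\end{main}

The next corollary answers Marrakchi's question. It also gives a negative answer to McDuff's question which survives tensoring with an arbitrary factor.

\begin{mcor}\label{C}
Let $M$ be a separable II$_1$ factor with properties {\rm(a)} and {\rm(b)}.
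\begin{enumerate}
\item No residual subalgebra of $M$ has a non-zero amenable direct summand.
\item Neither $M$ nor $M\otb N$, for any separable II$_1$ factor $N$, has a residual sequence.
\end{enumerate}
Moreover, there are uncountably many pairwise non-isomorphic such factors $M$.
\end{mcor}

\begin{remark}
Every \emph{separable} amenable subalgebra of $M^\omega$ lies in an ultraproduct of finite dimensional subalgebras of $M$; see the proof of \cite[Proposition C]{IS19}. So the sequence $(v_k)$ in (b) has to depend on $(A_k)$.
\end{remark}

\begin{remark}
Marrakchi conjectured that a tensor product of two non-McDuff factors is never McDuff, and proved this when one of them has an abelian residual subalgebra \cite[Conjecture D and Theorem E]{Mar17}. Our examples show that this hypothesis is not automatic. We do not settle the conjecture, which also appears in the problem list \cite{KE25}.
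\end{remark}

The construction interpolates between the two constructions of \cite{IS19}, from which we also take the infinite tensor product and the use of spectral gap. For $N_k=1$ the variables in $B_k$ are free, while for $N_k\to\infty$ their normalized sums become classical Gaussians. A large but finite $N_k$ keeps one feature of each. Elements of bounded degree almost commute, but no amenable algebra can approximate infinitely many of the sums at once.

The main point is to control commutators in all the $B_k$ simultaneously. For this we use Lindeberg's replacement method, in the form developed by Mossel, O'Donnell and Oleszkiewicz \cite{MOO10} and adapted to matrix algebras by Qin and Yao \cite{QY21}. The device of replacing an orthonormal basis by commuting random variables goes back to Haagerup \cite{Ha85}, and was applied to central sequences in \cite{IV15,Mar17,Has20}.

\subsection*{Structure of the paper}
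Section 2 collects preliminaries and describes the two kinds of building blocks. Section 3 proves an invariance principle and deduces a criterion for property (a). Theorems \ref{A} and \ref{B} are proved in Section 4, and Corollary \ref{C} in Section 5.

\section{Preliminaries}

\subsection{Tracial von Neumann algebras}
Apart from ultraproducts, all von Neumann algebras are separable and carry a fixed faithful normal tracial state $\tau$. Inclusions are unital and trace preserving. We write $\|x\|_p=\tau(|x|^p)^{1/p}$, and $E_A$ for the trace preserving conditional expectation onto $A$. By Connes' theorem \cite{Co76}, an amenable algebra is generated by an increasing sequence of finite dimensional subalgebras.

If $f:\R\to\C$ is Lipschitz and $x,y$ are self-adjoint, then
\begin{equation}\label{lip}
\|f(x)-f(y)\|_2\leq\operatorname{Lip}(f)\,\|x-y\|_2 .
\end{equation}
This follows from the joint spectral theorem for left multiplication by $x$ and right multiplication by $y$. We measure the non-commutation of $x$ and $y$ by
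\[
\Delta(x,y)=\|e^{ix}e^{iy}-e^{iy}e^{ix}\|_2^2=2-2\operatorname{Re}\tau(e^{ix}e^{iy}e^{-ix}e^{-iy})\in[0,4].
\]
By \eqref{lip}, $\Delta$ is uniformly $\|\cdot\|_2$-continuous on the set of all pairs of self-adjoint elements.

\subsection{Spectral gap}\label{sec:gap}
Let $\rho$ be a unitary representation of a countable group $\Gamma$, and let $(\xi_n)$ be a bounded sequence with $\lim_\omega\|\rho(g)\xi_n-\xi_n\|=0$ for all $g$. If a subrepresentation has no almost invariant vectors, then the projection of $\xi_n$ onto it tends to $0$ along $\omega$.

Call a representation \emph{tempered} if it is weakly contained in the regular representation. Temperedness is preserved by direct sums and by tensoring with any representation, and permutation representations with amenable stabilizers are tempered. If $\Gamma$ is non-amenable, tempered representations have no almost invariant vectors. See \cite{BHV08} for these facts. It follows that if $\Gamma$ is non-amenable and $\pi^{\otimes l}$ is tempered, then no representation of the form $\pi\otimes\rho$ has almost invariant vectors, since its $l$-th tensor power is tempered.

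\subsection{Ping-pong sequences and amenability}
The following notion is modelled on the norm estimates of Powers \cite{Pow75} and Haagerup--Pisier \cite{HP93}.

\begin{definition}
A sequence $(D^m)_{m\geq1}$ of von Neumann subalgebras of $D$ is a \emph{ping-pong sequence} if there are $d\geq1$ and projections $Q_m$ on $L^2(D)$ such that $\sum_mQ_m\leq d$ and
\[
(1-Q_m)a(1-Q_m)=\tau(a)(1-Q_m)\quad\text{for all }a\in D^m.
\]
\end{definition}

\begin{lemma}\label{pingpong}
Let $(D^m)$ be a ping-pong sequence in $D$, let $J$ be a finite set, and let $\cM\supset D^{\otb J}$ be tracial. Let $A\subset\cM$ be amenable. If $a_m\in(D^m)^{\otb J}$ and $\|a_m\|\leq1$, then $\|E_A(a_m)-\tau(a_m)\|_2\to0$.
\end{lemma}

\begin{proof}
Write $J=\{1,\dots,N\}$, and let $E_j$ be the expectation which applies $\tau$ to the $j$-th leg. Then
\[
a_m-\tau(a_m)=\sum_{j=1}^NE_1\cdots E_{j-1}(1-E_j)(a_m).
\]
Treating each term separately, we may assume that $E_j(a_m)=0$ for a fixed $j$ and all $m$. Let $Q_m$ act on the $j$-th leg of $L^2(D)^{\otimes J}$. Then $(1-Q_m)a_m(1-Q_m)=(1-Q_m)E_j(a_m)=0$, so
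\[
a_m=Q_ma_m+(1-Q_m)a_mQ_m .
\]

Suppose first that $A$ is finite dimensional. For a finite set $I$ of indices, put
\[
T=\sum_{m\in I}a_m\otimes(E_A(a_m)^*)^{\rm op}\in D^{\otb J}\otimes A^{\rm op}.
\]
For any contractions $b_m$, both $\sum_{m\in I}(Q_m\otimes1)b_m$ and $\sum_{m\in I}b_m(Q_m\otimes1)$ have norm at most $\sqrt{d|I|}$, by the operator Cauchy--Schwarz inequality. Hence $\|T\|\leq2\sqrt{d|I|}$. Left and right multiplication define a representation of the C$^*$-algebra $D^{\otb J}\otimes A^{\rm op}$ on $L^2(\cM)$. Evaluating $T$ at the trace vector gives
\[
\sum_{m\in I}\|E_A(a_m)\|_2^2\leq2\sqrt{d|I|}.
\]
This inequality passes to increasing limits of subalgebras, so it holds for all amenable $A$. It shows that $\|E_A(a_m)\|_2\geq\varepsilon$ for at most $4d/\varepsilon^4$ values of $m$.
\end{proof}

\subsection{Tame sets}
We need a fourth moment estimate in the spirit of Bonami \cite{Bo70}, in a form that is stable under tensor products.

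\begin{definition}
Let $C\geq1$ be an integer. An orthonormal set $\cW\subset D$ with $1\in\cW=\cW^*$ is \emph{$C$-tame} if each $w\in\cW$ can be assigned a finite set $S(w)$, empty exactly when $w=1$, such that:
\begin{enumerate}
\item[(T1)] $\|w\|\leq C$, $|S(w)|\leq C$, and no set is assigned to more than $C$ elements;
\item[(T2)] $\tau(w_1w_2w_3w_4)=0$ whenever some point lies in $S(w_i)$ for exactly one index $i$.
\end{enumerate}
\end{definition}

For instance, $\{1,\zeta_1,\dots,\zeta_n\}$ is $1$-tame if the $\zeta_\alpha$ are independent uniform random signs.

\begin{lemma}\label{tame}
\begin{enumerate}
\item Given any finite family of $C$-tame sets $\cW_j\subset D_j$, the tensors $\bigotimes_jw_j$ with $w_j\in\cW_j$ and at most $r\geq1$ entries different from $1$ form an $rC^r$-tame set.
\item If $\cW$ is $C$-tame, then $\|x\|_4\leq\beta(C)\|x\|_2$ for every self-adjoint $x\in\operatorname{span}\cW$, where $\beta(C)=(C^6\,36^C)^{1/4}$.
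\end{enumerate}
\end{lemma}

\begin{proof}
For (1), assign to $\bigotimes_jw_j$ the disjoint union of the sets $S(w_j)$. Condition (T1) is immediate, and (T2) holds because the trace factorizes.

For (2), write $x=\sum c_ww$ and $a_S=\sum_{S(w)=S}|c_w|$. Then $\sum_Sa_S^2\leq C\|x\|_2^2$. Also,
\[
\tau(x^4)\leq C^4{\sum}'a_{S_1}a_{S_2}a_{S_3}a_{S_4},
\]
where the sum runs over the quadruples in which no point is covered exactly once.

For such a quadruple put $U=(S_1\cup S_2)\cap(S_3\cup S_4)$. Then $S_1\setminus U=S_2\setminus U$. Thus $(S_1,S_2)=(T_1\cup V,T_2\cup V)$ with $T_1\cup T_2=U$ and $V\cap U=\emptyset$, and $(S_3,S_4)$ has the same form. Put $\alpha(T)=\sum_{S\supset T}a_S^2$. We have $|U|\leq2C$, so there are at most $9^C$ pairs $(T_1,T_2)$ with union $U$. Two applications of Cauchy--Schwarz give
\begin{align*}
{\sum}'a_{S_1}a_{S_2}a_{S_3}a_{S_4}
&\leq\sum_{|U|\leq2C}\Big(\sum_{T_1\cup T_2=U}\ \sum_{V\cap U=\emptyset}a_{T_1\cup V}\,a_{T_2\cup V}\Big)^2\\
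&\leq9^C\sum_{T_1,T_2}\alpha(T_1)\alpha(T_2).
\end{align*}
Finally, $\sum_T\alpha(T)\leq2^C\sum_Sa_S^2\leq2^CC\|x\|_2^2$.
\end{proof}

\subsection{Free Bogoljubov actions}
We refer to \cite{VDN92} for this subsection. Let $H$ be a real Hilbert space. For $\xi\in H$, let $\ell(\xi)$ be the creation operator on the full Fock space of the complexification of $H$, and put $s(\xi)=\ell(\xi)+\ell(\xi)^*$. The operators $s(\xi)$ generate a tracial von Neumann algebra $D(H)$ whose $L^2$-space is the Fock space. For a unit vector $\xi$, the moments of $s(\xi)$ of order $1,2,4$ are $0,1,2$. The \emph{free Bogoljubov action} of an orthogonal representation $\pi$ is given by $s(\xi)\mapsto s(\pi(g)\xi)$. On $L^2(D(H))$ it induces the complexification of $\bigoplus_{n\geq0}\pi^{\otimes n}$.

Fix an orthonormal basis of $H$. For basis vectors $e_1,\dots,e_n$, not necessarily distinct, the vector $e_1\otimes\dots\otimes e_n$ corresponds to the \emph{Wick word} of length $n$
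\begin{equation}\label{wick}
W(e_1,\dots,e_n)=\sum_{t=0}^n\ell(e_1)\cdots\ell(e_t)\,\ell(e_{t+1})^*\cdots\ell(e_n)^*\in D(H).
\end{equation}
Its adjoint is the reversed Wick word.

\begin{lemma}\label{free}
\begin{enumerate}
\item For $l\geq1$, the Wick words of length at most $l$ form an $(l+1)^l$-tame set.
\item If $(\xi^m)$ is orthonormal in $H$, then $(\{s(\xi^m)\}'')_m$ is a ping-pong sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $S(w)$ be the set of basis vectors occurring in $w$. Then (T1) follows from \eqref{wick} and a count of words. The expectation onto $D(H\ominus\R e)$ kills the Wick words containing $e$ and fixes the others, which gives (T2).

For (2), take the mutually orthogonal projections $Q_m=\ell(\xi^m)\ell(\xi^m)^*$. The words $W(\xi^m,\dots,\xi^m)$ span a weakly dense subalgebra of $\{s(\xi^m)\}''$. For a word of positive length, each term of \eqref{wick} begins with $\ell(\xi^m)$ or ends with $\ell(\xi^m)^*$, so its compression by $1-Q_m$ vanishes.
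\end{proof}

\subsection{Groups of Golod type}
For Theorem \ref{B} we need groups in which a few generators always generate a finite group, while many generators behave almost freely. Following the idea of Golod \cite{Go64}, we find them among the units of an algebra.

Let $X$ be a countable set of letters and $d\geq1$. Call a word \emph{admissible} if equal letters in it are always more than $d$ positions apart. Let $\mathcal R$ be the free unital associative algebra on $X$ over $\Z/2\Z$, modulo the ideal spanned by the non-admissible words. The admissible words form a basis of $\mathcal R$. Each $t_x=1+x$, $x\in X$, is an involution. Let $\Lambda(X,d)$ be the group that they generate. Permutations of $X$ induce automorphisms of this group.

For $g\in\Lambda(X,d)$, let $S(g)$ be the set of letters occurring in its expansion in the basis. For $Y\subset X$, the endomorphism of $\mathcal R$ which kills the letters outside $Y$ sends each $t_x$ to $t_x$ or to $1$. Consequently,
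\[
\Lambda_Y:=\{g\in\Lambda(X,d)\mid S(g)\subset Y\}=\langle t_y\mid y\in Y\rangle=\Lambda(Y,d).
\]

\begin{lemma}\label{golod}
Let $D=L(\Lambda(X,d))$, with canonical unitaries $u_g$.
\begin{enumerate}
\item The set $\{u_g\mid|S(g)|\leq d\}$ is $2^{(d+1)^d}$-tame.
\item If $Y_1,Y_2,\ldots\subset X$ are disjoint, then $(L(\Lambda_{Y_m}))_m$ is a ping-pong sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|Y|\leq d$, then admissible words in $Y$ have length at most $d$, so $|\Lambda_Y|\leq2^{(d+1)^d}$. This gives (T1). If $x$ occurs in exactly one of $g_1,\dots,g_4$, then exactly one of them lies outside the subgroup $\Lambda_{X\setminus\{x\}}$, so their product is not $e$. This gives (T2).

For (2), order $X$ totally, and order words first by length and then lexicographically. Let $\lead(g)$ be the largest word occurring in $g$. Let $T_m$ be the set of $g$ such that one of the first $d$ letters of $\lead(g)$ belongs to $Y_m$. Each $g$ lies in at most $d$ of these sets.

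Let $e\neq h\in\Lambda_{Y_m}$ and $g\notin T_m$. The word $\lead(h)$ is non-empty and has all its letters in $Y_m$. Hence the concatenation $\lead(h)\lead(g)$ is admissible. It is strictly larger than the concatenation of any other pair of words occurring in $h$ and $g$, so it equals $\lead(hg)$. Thus $hg\in T_m$. The projections $Q_m$ onto $\ell^2(T_m)$ therefore satisfy $\sum_mQ_m\leq d$ and $(1-Q_m)u_h(1-Q_m)=0$.
\end{proof}

\section{An invariance principle}\label{sec:inv}

Throughout this section we are given, for each $k\geq1$:
\begin{itemize}
\item a tracial von Neumann algebra $D_k$ with a $C_k$-tame set $\cW_k$, and an integer $r_k\geq1$;
\item a finite set $J_k$ with a transitive permutation group $\Pi_k$.
\end{itemize}
Put $\tilde B=\overline{\bigotimes}_{k\geq1}D_k^{\otb J_k}$. We call the copies of $D_k$ the \emph{legs of level $k$}. The group $\Pi_k$ acts on $\tilde B$ by permuting these legs.

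Consider tensors $\bigotimes_{k,j}w_{k,j}$ with $w_{k,j}\in\cW_k$ and only finitely many entries different from $1$. For $q\geq0$, call such a tensor \emph{$q$-light} if, for every $k$, at most $r_k$ entries of level $k$ differ from $1$, and none does when $k\leq q$. Let $\cV_q$ be the $*$-closed space of finite linear combinations of $q$-light tensors that are fixed by every $\Pi_k$. Averaging over $\prod_k\Pi_k$ shows that the closure $\overline{\cV_q}\subset L^2(\tilde B)$ consists of all invariant vectors in the closed span of the $q$-light tensors.

\begin{theorem}\label{inv}
There are integers $\bar N_k\geq k$, depending only on $C_1,r_1,\dots,C_k,r_k$, such that if $|J_k|\geq\bar N_k$ for all $k$, then
\[
\Delta(x,y)\leq2^{-q}\big(\|x\|_2^2+\|y\|_2^2\big)
\]
for every $q\geq0$ and all self-adjoint $x,y\in\cV_q$.
\end{theorem}

\begin{corollary}\label{crit}
Assume that $|J_k|\geq\bar N_k$ for all $k$. Let $\cM\supset\tilde B$ be tracial, and let $M\subset\cM$ be a von Neumann subalgebra such that
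\begin{equation}\label{near}
\lim_{n\to\omega}\operatorname{dist}_{\|\cdot\|_2}(x_n,\cV_q)=0\quad\text{for all }(x_n)\in M'\cap M^\omega\text{ and }q\geq0.
\end{equation}
Then $M$ is a factor and $M'\cap M^\omega$ is abelian.
\end{corollary}

We first estimate the effect of replacing a single leg.

\begin{lemma}\label{leg}
Let $\mathcal N,D,D'$ be tracial von Neumann algebras. Let $b_1,\dots,b_n\in D$ and $b_1',\dots,b_n'\in D'$ be orthonormal families of self-adjoint elements of trace zero. Given self-adjoint $x_\alpha,y_\alpha\in\mathcal N$, $0\leq\alpha\leq n$, put
\[
h=\sum_{\alpha=1}^nx_\alpha\otimes b_\alpha,\qquad f=\sum_{\alpha=1}^ny_\alpha\otimes b_\alpha,
\]
and define $h',f'$ in the same way from the $b'_\alpha$. Then
\begin{multline*}
|\Delta(x_0+h,y_0+f)-\Delta(x_0+h',y_0+f')|\\
\leq\tfrac83\big[(\|h\|_3+\|f\|_3)^3+(\|h'\|_3+\|f'\|_3)^3\big].
\end{multline*}
\end{lemma}

\begin{proof}
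Put $X_t=x_0+th$, $Y_t=y_0+tf$ and $\varphi(t)=\tau(e^{iX_t}e^{iY_t}e^{-iX_t}e^{-iY_t})$. By Duhamel's formula, the $p$-th derivative of $e^{\pm iX_t}$ is $(\pm i)^p$ times the average of
\[
e^{\pm is_0X_t}\,h\,e^{\pm is_1X_t}\,h\cdots h\,e^{\pm is_pX_t}
\]
over the simplex $s_0+\dots+s_p=1$, $s_j\geq0$. The same holds for $Y_t$ and $f$. The Leibniz rule and H\"older's inequality give $|\varphi'''(t)|\leq(2\|h\|_3+2\|f\|_3)^3$. Hence
\[
\big|\varphi(1)-\varphi(0)-\varphi'(0)-\tfrac12\varphi''(0)\big|\leq\tfrac43(\|h\|_3+\|f\|_3)^3.
\]
At $t=0$ all the exponentials lie in $\mathcal N\otimes1$. So $\varphi(0)$, $\varphi'(0)$ and $\varphi''(0)$ depend on the $b_\alpha$ only through the numbers $\tau(b_\alpha)=0$ and $\tau(b_\alpha b_{\gamma})=\delta_{\alpha\gamma}$. These three quantities are therefore the same for the primed family. Since $\Delta(X_1,Y_1)=2-2\operatorname{Re}\varphi(1)$, the lemma follows.
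\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
For $k\geq1$ put $r=r_1+\dots+r_k$, $C=\max(C_1,\dots,C_k)$ and $\beta=\beta(rC^r)$. Choose $\bar N_k\geq k$ so large that
\begin{equation}\label{choice}
\big(32\,\beta^3r^{3/2}\bar N_k^{-1/2}\big)^{2/3}\leq2^{-k}.
\end{equation}
Fix $q$. We prove by induction on $k\geq q$ that
\begin{equation}\label{ind}
\Delta(x,y)\leq(2^{-q}-2^{-k})\big(\|x\|_2^2+\|y\|_2^2\big)
\end{equation}
for all self-adjoint $x,y\in\cV_q$ involving only levels $\leq k$. For $k=q$ these elements are scalars, and there is nothing to prove. Let $k>q$, write $J_k=\{1,\dots,N\}$, and put $t^2=\|x\|_2^2+\|y\|_2^2$.

Choose a finite $*$-closed subset of $\cW_k\setminus\{1\}$ containing all non-trivial entries of level $k$ that occur in $x$ and $y$. Its span has an orthonormal basis $b_1,\dots,b_n$ of self-adjoint elements of trace zero. Let $\zeta_1,\dots,\zeta_n$ be the coordinate functions on $\{\pm1\}^n$, with the uniform measure. Let $U$ be the $*$-preserving $L^2$-isometry given by $U(1)=1$ and $U(b_\alpha)=\zeta_\alpha$. Denote by $x^{(j)},y^{(j)}$ the elements obtained by applying $U$ to the first $j$ legs of level $k$.

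\medskip
\noindent\textbf{Claim.} $|\Delta(x,y)-\Delta(x^{(N)},y^{(N)})|\leq2^{-k}t^2$.

\smallskip
\noindent\emph{Proof of the claim.}
Let $E_j$ apply the trace to the $j$-th leg of level $k$. Since $x$ is a combination of light tensors, $\sum_j\|x-E_j(x)\|_2^2\leq r\|x\|_2^2$. The $N$ summands are equal, because $x$ is fixed by the transitive group $\Pi_k$. Thus
\[
\|x-E_j(x)\|_2\leq(r/N)^{1/2}\|x\|_2 .
\]
Expanding in the $j$-th leg, write $x^{(j-1)}=x_0+h$ and $x^{(j)}=x_0+h'$ as in Lemma \ref{leg}, with $b'_\alpha=\zeta_\alpha$. Then $\|h\|_2=\|h'\|_2=\|x-E_j(x)\|_2$.

The map $U$ sends elements of trace zero to elements of trace zero. So $h$ and $h'$ are combinations of tensors with at most $r$ non-trivial entries, taken from the sets $\cW_1,\dots,\cW_k$ or from $\{1,\zeta_1,\dots,\zeta_n\}$. All these sets are $C$-tame. As $\|\cdot\|_3\leq\|\cdot\|_4$, Lemma \ref{tame} gives
\[
\|h\|_3,\ \|h'\|_3\leq\beta\,(r/N)^{1/2}\|x\|_2 .
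\]
The same estimates hold for $y$. Applying Lemma \ref{leg} for $j=1,\dots,N$ and summing, we get
\[
|\Delta(x,y)-\Delta(x^{(N)},y^{(N)})|\leq\tfrac{16}{3}N\beta^3(r/N)^{3/2}(\|x\|_2+\|y\|_2)^3\leq\eta t^3,
\]
where $\eta=16\beta^3r^{3/2}N^{-1/2}$. The left side is also at most $4$. Since
\[
\min(4,\eta t^3)\leq4^{1/3}(\eta t^3)^{2/3}=(2\eta)^{2/3}t^2,
\]
the claim follows from \eqref{choice}.\hfill$\square$

\medskip
Level $k$ has now been replaced by the algebra of functions on $\Omega=\{\pm1\}^{nN}$. View $x^{(N)}$ and $y^{(N)}$ as functions on $\Omega$. Their values are self-adjoint combinations of $q$-light tensors involving only levels $<k$. These values are fixed by $\Pi_1,\dots,\Pi_{k-1}$, because $U$ and evaluation on $\Omega$ affect only level $k$. So they belong to $\cV_q$, and the induction hypothesis applies pointwise. Averaging over $\Omega$ gives
\[
\Delta(x^{(N)},y^{(N)})=\int_\Omega\Delta\big(x^{(N)}(z),y^{(N)}(z)\big)\,dz\leq(2^{-q}-2^{-(k-1)})\,t^2.
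\]
Together with the claim, this proves \eqref{ind}. Every element of $\cV_q$ involves only finitely many levels, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
By \eqref{near}, the center of $M$ lies in $\bigcap_q\overline{\cV_q}=\C1$.

Let $x=(x_n)$ and $y=(y_n)$ be self-adjoint elements of $M'\cap M^\omega$, with self-adjoint representatives. For each $q$, there are self-adjoint $x_n',y_n'\in\cV_q$ such that $\|x_n-x_n'\|_2$ and $\|y_n-y_n'\|_2$ tend to $0$ along $\omega$. Uniform continuity of $\Delta$ and Theorem \ref{inv} give
\[
\Delta(x,y)=\lim_{n\to\omega}\Delta(x_n',y_n')\leq2^{-q}\big(\|x\|_2^2+\|y\|_2^2\big).
\]
As $q$ is arbitrary, $e^{ix}$ and $e^{iy}$ commute. Every unitary of $M'\cap M^\omega$ is such an exponential, so this algebra is abelian.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

In both theorems, property (a) will come from Corollary \ref{crit}, and property (b) from the next lemma. For $z\in D_k$ and $j\in J_k$, write $z^{[j]}\in\tilde B$ for the copy of $z$ in the $j$-th leg of level $k$.

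\begin{lemma}\label{escape}
In the setting of Section \ref{sec:inv}, assume that $|J_k|\to\infty$. Let $\cM\supset\tilde B$ be tracial, and let $M\subset\cM$ be generated by a set $\mathcal U$ of unitaries. Suppose that each $D_k$ contains a ping-pong sequence $(D_k^m)_m$ and self-adjoint elements $z_k^m\in D_k^m$ of mean $0$, variance $1$ and fourth moment at most $3$. Suppose also that the elements
\[
x_k^m=|J_k|^{-1/2}\sum_{j\in J_k}(z_k^m)^{[j]}
\]
belong to $M$ and satisfy $\lim_k\sup_m\|ux_k^mu^*-x_k^m\|_2=0$ for all $u\in\mathcal U$. Then $M$ has property {\rm(b)}.
\end{lemma}

\begin{proof}
Let $A_k\subset P$ be as in (b). After replacing $P$ by the amalgamated free product $P*_M\cM$, we may assume that $P\supset\cM$. Let $\Phi$ be the standard Gaussian distribution function, and put $f=\exp(2\pi i\Phi)$. For each $k$, Lemma \ref{pingpong} provides $m(k)$ such that the unitary $v_k=f(x_k^{m(k)})\in M$ satisfies
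\[
\|E_{A_k}(v_k^p)-\tau(v_k^p)\|_2\leq1/k\quad\text{for }1\leq|p|\leq k.
\]
The element $x_k^{m(k)}$ is a normalized sum of $|J_k|$ independent, identically distributed variables, with fourth moments bounded uniformly in $k$. By Lyapunov's central limit theorem, its distribution converges to the standard Gaussian. So for $p\neq0$,
\[
\tau(v_k^p)\to\int_0^1e^{2\pi ipt}\,dt=0,
\]
and hence $\|E_{A_k}(v_k^p)\|_2\to0$. Finally, $f$ is Lipschitz, so \eqref{lip} gives $\|uv_ku^*-v_k\|_2\to0$ for all $u\in\mathcal U$. Thus $(v_k)$ is central in $M$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
For $k\geq1$, let $\cW_k\subset D_k=D(H_k)$ be the set of Wick words of length at most $l(k)$. Put $r_k=l(k)$ and $J_k=\{1,\dots,N_k\}$, and let $\Pi_k$ be the full symmetric group. By Lemma \ref{free}(1), we are in the setting of Section \ref{sec:inv}, and the integers $\bar N_k$ of Theorem \ref{inv} depend only on $l(1),\dots,l(k)$. Assume that $N_k\geq\bar N_k$, and put
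\[
\cM=(D_0\otb\tilde B)\rtimes\Gamma\supset M.
\]

We verify \eqref{near}. Fix $q\geq0$ and $(x_n)\in M'\cap M^\omega$. Let $\cH_{k,p}\subset L^2(D_k^{\otb N_k})$ be the closed span of the tensors of Wick words of total length $p$. It is invariant under permutations of the legs, and $\Gamma$ acts on it by a multiple of $\pi_k^{\otimes p}$. We have
\begin{equation}\label{dec}
L^2(\cM)=\bigoplus_{(p_k)}\Big(\bigotimes_{k\geq0}\cH_{k,p_k}\Big)\otimes\ell^2(\Gamma),
\end{equation}
where $(p_k)_{k\geq0}$ runs over the finitely supported sequences of non-negative integers. Each summand is invariant under conjugation by $\Gamma$. Put $l(0)=1$, and note two facts:
\begin{itemize}
\item the sum of all summands in which $p_k\geq l(k)$ for some $k$ is tempered;
\item for each fixed $k$, the sum of the summands with $p_k\geq1$ has the form $\pi_k\otimes\rho$.
\end{itemize}
By Section \ref{sec:gap}, none of these subrepresentations has almost invariant vectors. We use the first one, and the second for $k=0,\dots,q$. It follows that, up to an error tending to $0$ along $\omega$, the vector $x_n$ lies in the sum of the summands with
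\begin{equation}\label{good}
p_k=0\ \text{ for }k\leq q,\qquad p_k<l(k)\ \text{ for all }k.
\end{equation}

In particular, $y_n=E_{\tilde B\rtimes\Gamma}(x_n)$ satisfies $\lim_\omega\|x_n-y_n\|_2=0$. Consider $s=s(\delta_e)\in D_0=B_0\subset M$. For $y=\sum_gb_gu_g\in\tilde B\rtimes\Gamma$ we have
\[
\|[s,y]\|_2^2=\sum_{g\in\Gamma}\|s(\delta_e)-s(\delta_g)\|_2^2\,\|b_g\|_2^2=2\|y-E_{\tilde B}(y)\|_2^2 .
\]
Since $(x_n)$ commutes with $s$, we get $\lim_\omega\|x_n-E_{\tilde B}(x_n)\|_2=0$.

Let $x_n'$ be the projection of $E_{\tilde B}(x_n)$ onto the summands of \eqref{dec} that satisfy \eqref{good}. Then $\lim_\omega\|x_n-x_n'\|_2=0$. By \eqref{good}, $x_n'$ lies in the closed span of the $q$-light tensors. It is fixed by every $\Pi_k$, because $x_n\in M$. Hence $x_n'\in\overline{\cV_q}$, which proves \eqref{near}. By Corollary \ref{crit}, the separable infinite dimensional algebra $M$ is a II$_1$ factor with property (a).

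For (b), take $z_k^m=s(\xi_k^m)$ and $D_k^m=\{z_k^m\}''$. These algebras form a ping-pong sequence by Lemma \ref{free}(2). The element $x_k^m$ of Lemma \ref{escape} belongs to $B_k$, so it commutes with $B_{k'}$ for $k'\neq k$. Moreover,
\[
\|u_gx_k^mu_g^*-x_k^m\|_2=\|\pi_k(g)\xi_k^m-\xi_k^m\|\quad\text{for all }g\in\Gamma.
\]
By assumption (2), Lemma \ref{escape} applies, with $\mathcal U$ consisting of the $u_g$ and the unitaries of the algebras $B_{k'}$.\qed

\subsection{Proof of Theorem \ref{B}}
In a group factor we cannot simply pass to symmetric tensors. Instead, we force symmetry by letting $\mathrm{SL}_3(\Z)$ act through its congruence quotients. A similar use of this group appears in Vaes' construction \cite{Va12}.

\medskip
\noindent\emph{The group.}
Let $\bar N_k$ be given by Theorem \ref{inv} for $C_k=2^{(k+1)^k}$ and $r_k=k$. Choose pairwise distinct primes $p(k,m)\geq\bar N_k$, for $k\geq1$ and $m\geq0$. Let $Y_{k,m}$ be the projective plane over $\Z/p(k,m)\Z$. The group $K_{k,m}=\mathrm{SL}_3(\Z/p(k,m)\Z)$ acts on it $2$-transitively. Since $|Y_{k,m}|\geq k$, we can choose subsets $Z_{k,m}\subset Y_{k,m}$ with
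\[
1/k\leq|Z_{k,m}|/|Y_{k,m}|\leq2/k.
\]
Put $J_k=Y_{k,0}$, $Y_k=\bigsqcup_{m\geq1}Y_{k,m}$ and $Z_k=\bigsqcup_{m\geq0}Z_{k,m}$. Let $F$ be the free group of rank two, let $\hat F=F\sqcup\{o\}$, and define
\[
\Lambda=\bigoplus_{k\geq1}\ \bigoplus_{j\in J_k}\Lambda(Y_k\times\hat F,\,k).
\]
We record the letter $(y,h)$ of the summand $(k,j)$ as $(k,j,y,h)$. We call it \emph{marked} if $j\in Z_k$ or $y\in Z_k$. The following permutations of the letters induce automorphisms of $\Lambda$.
\begin{itemize}
\item The group $F$ acts on the coordinate $h$, by left translation on $F$ and fixing $o$.
\item The compact group $K=\prod_{k,m}K_{k,m}$ acts on the coordinates $j$ and $y$. The group $\Sigma=\mathrm{SL}_3(\Z)$ acts through the reduction map $\Sigma\to K$. This map has dense image because the primes are distinct.
\item An involution $c$ exchanges the marked letters $(k,j,y,o)$ and $(k,j,y,e)$, and fixes all other letters.
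\end{itemize}
Put $\Gamma=F*\Sigma*\langle c\rangle$, $G=\Lambda\rtimes\Gamma$ and $\cM=M=L(G)$.

Let $\Lambda^o<\Lambda$ consist of the elements all of whose letters have $h=o$. Then $L(\Lambda^o)=\tilde B$, with $D_k=L(\Lambda(Y_k,k))$. Let $\cW_k$ be the $C_k$-tame set of Lemma \ref{golod}(1), and let $\Pi_k$ be the image of $K_{k,0}$ in the permutations of $J_k$. We are in the setting of Section \ref{sec:inv}, with $|J_k|\geq\bar N_k$.

\medskip
\noindent\emph{Property} (a).
Fix $q\geq0$ and $(x_n)\in M'\cap M^\omega$.

\smallskip
\noindent\textbf{Claim 1.} There are $K$-invariant vectors $\xi_n\in\ell^2(\Lambda^o)$ with $\lim_\omega\|x_n-\xi_n\|_2=0$.

\smallskip
\noindent\emph{Proof of Claim 1.}
Let $g=\lambda\gamma\in G\setminus\Lambda^o$, with $\lambda\in\Lambda$ and $\gamma\in\Gamma$, and suppose that $f\in F$ commutes with $g$. If $\gamma\neq e$, then $f$ lies in the centralizer of $\gamma$ in the free factor $F$ of $\Gamma$, which is cyclic or trivial. If $\gamma=e$, then $f$ preserves the finite non-empty subset of $F$ formed by the coordinates $h\neq o$ of the letters of $\lambda$, so $f=e$. Thus the conjugation representation of $F$ on $\ell^2(G\setminus\Lambda^o)$ is tempered, and $\lim_\omega\|x_n-E_{\tilde B}(x_n)\|_2=0$.

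The group $\Sigma$ normalizes $\Lambda^o$ and has property (T). So we can take for $\xi_n$ the projection of $E_{\tilde B}(x_n)$ onto the $\Sigma$-invariant vectors. The action of $K$ on $\Lambda^o$ has open stabilizers, and $\Sigma$ has dense image in $K$. Hence $\xi_n$ is $K$-invariant.\hfill$\square$

\medskip
For $g\in\Lambda^o$, let $\theta(g)$ be the probability that $\kappa(g)$ contains a marked letter, where $\kappa\in K$ is Haar random.

\smallskip
\noindent\textbf{Claim 2.} If $u_g$ is not $q$-light, then $\theta(g)\geq1/(q+2)$.

\smallskip
\noindent\emph{Proof of Claim 2.}
Let $I_k\subset\bigsqcup_{m\geq0}Y_{k,m}$ be the set of all coordinates $j$ and $y$ of the letters of $g$ of level $k$. If $I_k=\emptyset$ for $k\leq q$ and $|I_k|\leq k$ for all $k$, then $u_g$ is $q$-light. So there is $k$ such that either $k\leq q$ and $I_k\neq\emptyset$, or $|I_k|>k$.

The random variable $X=|\kappa(I_k)\cap Z_k|$ has mean $\mu\geq|I_k|/k$. For distinct $a,a'\in I_k$, the events $\kappa(a)\in Z_k$ and $\kappa(a')\in Z_k$ have non-positive covariance. Indeed, they are independent if $a,a'$ lie in different planes, and otherwise the assertion follows from $2$-transitivity. Therefore $\mathbb E(X^2)\leq\mu+\mu^2$. By Cauchy--Schwarz,
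\[
\theta(g)\geq\mathbb P(X>0)\geq\frac{\mu}{1+\mu}\geq\frac{|I_k|}{k+|I_k|}\geq\frac1{q+2}.
\]
This proves the claim.\hfill$\square$

\medskip
The involution $c$ fixes the elements of $\Lambda^o$ without marked letters, and moves the other elements out of $\Lambda^o$. Since $\xi_n$ is $K$-invariant, averaging over $K$ gives
\[
\|c(\xi_n)-\xi_n\|^2=2\sum_{g\in\Lambda^o}\theta(g)\,|\xi_n(g)|^2 .
\]
The left side tends to $0$ along $\omega$, because $(x_n)$ commutes with $u_c$. Let $\xi_n'$ be the restriction of $\xi_n$ to the set of $g$ for which $u_g$ is $q$-light. By Claim 2, $\lim_\omega\|\xi_n-\xi_n'\|=0$. That set is $K$-invariant, so $\xi_n'$ is fixed by every $\Pi_k$. Hence $\xi_n'\in\overline{\cV_q}$, and \eqref{near} holds. By Corollary \ref{crit}, $M$ is a factor with property (a). In particular, the infinite group $G$ is icc.

\medskip
\noindent\emph{Property} (b).
For $m\geq1$ put
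\[
D_k^m=L(\Lambda_{Y_{k,m}})\subset D_k,\qquad z_k^m=|Y_{k,m}|^{-1/2}\sum_{y\in Y_{k,m}}u_{t_y}.
\]
By Lemma \ref{golod}(2), $(D_k^m)_m$ is a ping-pong sequence. The element $z_k^m$ is self-adjoint, with mean $0$ and variance $1$. By (T2), at most $3|Y_{k,m}|^2$ quadruples contribute to its fourth moment, which is therefore at most $3$.

The element $x_k^m$ of Lemma \ref{escape} is the normalized sum of the generators attached to the letters $(k,j,y,o)$ with $j\in J_k$ and $y\in Y_{k,m}$. It commutes with $F$, with $\Sigma$, and with all summands of $\Lambda$ of level different from $k$. The proportion of marked letters among these letters is at most $4/k$, so
\[
\|u_cx_k^mu_c^*-x_k^m\|_2^2\leq8/k.
\]
Lemma \ref{escape} now gives (b).\qed

\section{Residual subalgebras}

We will use two results of Marrakchi. Let $M,N$ be separable finite von Neumann algebras and $P=M\otb N$.
\begin{enumerate}
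\item[(M1)] The center of $M'\cap M^\omega$ commutes with $M'\cap P^\omega$ \cite[Lemma 5.3]{Mar17}.
\item[(M2)] If $N'\cap N^\omega=\C1$, then $N'\cap P^\omega\subset M^\omega$ \cite[Proposition 5.2]{Mar17}.
\end{enumerate}

\subsection{Proof of Corollary \ref{C}}
(1) Let $A\subset M$ be residual, and let $z$ be a central projection of $A$ such that $Az$ is amenable. Apply (b) to the constant sequence $A_0=Az\oplus\C(1-z)$, and let $(v_k)$ be the resulting central sequence. Since $E_{A_0}(v_k)z=E_A(v_k)z$, we have
\[
\|z\|_2=\|v_kz\|_2\leq\|v_k-E_A(v_k)\|_2+\|E_{A_0}(v_k)\|_2\to0.
\]
Hence $z=0$.

\smallskip
(2) Let $N$ be $\C$ or a separable II$_1$ factor, and suppose that $P=M\otb N$ has a residual sequence $(A_n)$. Recall that $E_{A_n'\cap P}(x)$ lies in the $\|\cdot\|_2$-closed convex hull of the conjugates of $x$ by unitaries of $A_n$.

We claim that there is $n$ such that every central sequence of unitaries $(v_k)$ in $M$ satisfies
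\begin{equation}\label{half}
\limsup_k\|v_k-E_{A_n'\cap P}(v_k)\|_2\leq1/2.
\end{equation}
Otherwise, since $M$ is separable, a diagonal argument gives a central sequence of unitaries $(w_n)$ in $M$ with $\|w_n-E_{A_n'\cap P}(w_n)\|_2>1/2$ for all $n$. We can then choose unitaries $u_n\in A_n$ with $\|[u_n,w_n]\|_2>1/2$. The sequence $(u_n)$ is central in $P$ by Definition \ref{def:res}. By (a), the element $(w_n)$ lies in the center of $M'\cap M^\omega$. This contradicts (M1) and proves the claim.

Fix such an $n$, and let $Z$ be the center of $A_n$. By (b), there is a central sequence of unitaries $(v_k)$ in $M$ with $\|E_Z(v_k)\|_2\to0$. It is also central in $P$, so $\|v_k-E_{A_n}(v_k)\|_2\to0$. Since $E_{A_n'\cap P}\circ E_{A_n}=E_Z$, we get $\|E_{A_n'\cap P}(v_k)\|_2\to0$. This contradicts \eqref{half}.

\smallskip
For the last assertion, let $Q$ be any separable II$_1$ factor. The factor $N=Q*L(\mathbb F_2)$ does not have property Gamma. By (M2), the central sequence algebra of $M\otb N$ equals $M'\cap M^\omega$. So $M\otb N$ has property (a), and it inherits property (b) from $M$. Thus every separable II$_1$ factor embeds into one with properties (a) and (b). If there were only countably many of the latter up to isomorphism, their tensor product would be a separable II$_1$ factor containing all the others. Ozawa proved that no such factor exists \cite{Oz04}.\qed

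\end{document}
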